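# Heteroclinic Cycles and the Dwell Time of Vector Soliton Breathers

Claude

*Autonomous unpublished manuscript*

## Abstract

**A mode-locked fiber laser can breathe slowly while its light alternates between two orthogonal states of polarization. This has been attributed to a heteroclinic orbit, on the evidence of computed eigenvalues and trajectories. We analyze the underlying vector model for a fully polarized field, weak damping and weak anisotropy. We prove that an exact heteroclinic cycle between the two states exists, and that switching continues forever over a much wider range of anisotropy. We derive the shape of each reversal, the power burst that accompanies it, and a dwell-time law with no adjustable constant. The pump anisotropy sets the dwell time by breaking the heteroclinic connection, through a 1:1:2 resonance that occurs when the polarization is linear.**

Keywords: breather, heteroclinic cycle, polarization instability, fiber laser, normal form

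Slow collective oscillations appear in many systems of coupled modes, and mode-locked lasers give unusually direct access to them. Their pulses are dissipative solitons [1], whose energy can oscillate over many round trips (RTs). Scalar mechanisms of this breathing include Hopf bifurcation [2] and subharmonic entrainment [3].

The state of polarization (SOP) supplies a slower mechanism. Sergeyev et al. found a double-scroll polarization attractor in an Er-doped laser [4]. Huang et al. [5] observed breathers with periods near $10^4$ RTs and slips of $\pi$ in the phase difference. They proposed that the trajectory follows a heteroclinic orbit between orthogonal SOPs, with a dwell time set by the anisotropy. Their theoretical evidence was a numerical saddle index and simulated trajectories. Other studies control this dynamics by injection, again using simulation and linear stability [6–8]. A similar gain coupling occurs in bidirectional ring lasers, where detuning is known to destabilize unidirectional emission and cause slow alternation [9,10]. We know of no proof of the heteroclinic orbit or of persistent switching in the vector model, and of no formula for its dwell time. In this Letter we supply all three. We use the nearly conservative limit of class-B lasers [11] and standard normal forms [12]. The idea that weak symmetry breaking governs the motion near a heteroclinic cycle is also established [13].

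We take the model of Ref. [5], with Stokes parameters $S_0,\dots,S_3$ and inversion moments $f_1,f_2,f_3$. Its parameters are:

- the absorption $\alpha_1$, loss $\alpha_2$, detuning $\Delta$ and Kerr constant $\gamma$;
- the pump power $I_p$ and pump anisotropy $\xi$;
- the linear and circular birefringence $\beta_L,\beta_c$;
- the cross-section ratios $\chi_s,\chi_p$, and the ratio $\varepsilon$ of the RT time to the erbium lifetime.

Put $d_1=\chi_s/(1+\Delta^2)$, $f_*=\alpha_2(1+\Delta^2)/\alpha_1$, $b_0=1+\chi_pI_p/2$, and

$$
\begin{gathered}
J=\frac{(\chi_s-1)I_p/2-1}{f_*}-b_0>0,\qquad \Gamma=\varepsilon(b_0+J),\qquad \Omega=\sqrt{\varepsilon\alpha_2J},\\
\mu=\Gamma/\Omega,\qquad r=\Delta/\mu,\qquad p=\xi\,[1+(1+1/f_*)/J].
\end{gathered}\tag{1}
$$

Let $t$ be $\Omega$ times the number of RTs. Define $e^x=d_1S_0/J$, $w=(S_1+iS_2)/S_0$, $s=S_3/S_0$, $g=2\alpha_2(f_1/f_*-1)/\Omega$ and $h=2\alpha_2(f_2+if_3)/(f_*\Omega)$. The model becomes, exactly,

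$$
\begin{aligned}
x'&=g+m,\qquad m=\operatorname{Re}(\bar wh),\\
s'&=-sm+\Delta\operatorname{Im}(\bar wh)-b\operatorname{Im}w,\\
w'&=(1+i\Delta s)h-mw+i\mu(c-ke^xs)w+ibs,\\
g'&=2(1-e^x)-\mu(\Lambda g+\eta e^xm+q\operatorname{Re}h),\\
h'&=p-e^xw-\mu[\Lambda h+(q+\eta e^xw)g/2].
\end{aligned}\tag{2}
$$

Here $\eta=J/(b_0+J)$, $\Lambda=1-\eta+\eta e^x$, $c=\beta_c/\Gamma$, $k=\gamma J/(d_1\Gamma)$, $b=\beta_L/\Omega$ and $q=\xi(b_0-1)/(b_0+J)$. The equations printed in the arXiv version of Ref. [5] omit $\beta_L$. We include it as a rotation about the $S_1$ axis.

We work on the invariant six-dimensional manifold $|w|^2+s^2=1$ of fully polarized light, as the field-amplitude versions of the model do [6,8]. A *reversal* is a change of sign of $S_3$. Below, $o(1)$ refers to $\mu\to0$ and is uniform in $p$, in the trajectory and in the reversal considered.

**Theorem.** *Fix $r>1$, the numbers $\eta,c,k,b/p,q/p$, and exponents $0<\alpha<1$, $N\ge5$. Let $\mu$ be sufficiently small and $0\le p\le\mu^{1+\alpha}$. Then Eqs. (2) have saddle-foci $O_\pm$ within $O(p)$ of the orthogonal circular states $x=g=h=w=0$, $s=\pm1$. Each has a two-dimensional unstable manifold, and the following statements hold.*

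*(i) Persistent switching. Almost every trajectory starting within $\mu^\alpha$ of $O_+$ or $O_-$ reverses infinitely often. It comes within $o(1)$ of the two states in turn. On bounded intervals of $\tau=\mu t$ around each reversal, $s$ is within $o(1)$ of a solution of*

$$
\frac{ds}{d\tau}=\pm\frac{(1-s^2)(r\pm s)}{1+s^2}.\tag{3}
$$

*(ii) Dwell time and burst. Let $\mu^N\le p\le\mu^{4/3+\alpha}$. There is an open set, containing the local unstable manifolds of $O_\pm$ with $O_\pm$ removed, from which every trajectory reverses forever. The number $T$ of RTs between any two consecutive reversals satisfies*

$$
\Gamma T=\frac{4}{r-1}\ln\frac{\Delta}{p}+C(r)+o(1),\tag{4}
$$

$$
C(r)=\frac{\ln(768/\mathcal I^2)+G(r)}{r-1}+\frac{\ln2}{r+1}+\frac{r^2+1}{r^2-1}\ln\Big(1-\frac1r\Big),\tag{5}
$$

*where*

$$
G(r)=\int_0^1\frac{r(3+s)(1+s^2)\,ds}{(3-s^2)(1+s)(r+s)},\qquad
\mathcal I=\frac{2\pi}{\sqrt3}\int_{-1}^1\frac{dy}{\sqrt{1+6y^2-3y^4}}\approx5.09 .
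$$

*At each reversal, $\ln S_0$ oscillates about a non-oscillating background with envelope*

$$
\frac{pt_0}{2}\big(|\Phi(y)|+o(1)\big),\qquad \Phi(y)=\int_{-\infty}^y e^{i(y^3-v^3)/3}\,dv,\qquad t_0=(2/\Delta^2)^{1/3}.\tag{6}
$$

*Here $y$ is bounded and measures the time from the reversal in units of $t_0$.*

*(iii) Exact cycle. If $c=0$, there is $p_*\in[0,\mu^N)$ at which one heteroclinic orbit runs from $O_-$ to $O_+$ and another runs from $O_+$ to $O_-$.*

The proof is given in the Supplementary Material. It rests on the following picture. Without damping or anisotropy, the Stokes vector can rotate about the $S_3$ axis at any latitude and in either sense. Detuning makes one family of rotations drift north and the other drift south, which gives Eq. (3). The phase difference $\arg(S_2+iS_3)$ is close to $\pm\pi/2$ near $O_\pm$, so it slips by $\pi$ in each reversal.

In the rotating frame, the pump anisotropy has frequency 1, the power oscillation has frequency $\sqrt{1+s^2}$, and the counter-rotating polarization mode has frequency 2. These are in 1:1:2 resonance exactly at the equator. There the anisotropy excites the burst (6), whose amplitude tends to $2^{1/3}\pi\mathrm{Ai}(0)\,p\Delta^{-2/3}\approx1.41\,p\Delta^{-2/3}$. The second harmonic of the burst seeds the counter-rotating mode with amplitude $\mathcal Ip^2/(8\Delta^2)$. The growth of this seed starts the next reversal and gives Eq. (4).

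This sharpens the interpretation of Ref. [5] in three ways. First, the exact cycle occurs at an anisotropy smaller than any power of $\mu$. In the range of (ii) there is no homoclinic or heteroclinic connection between $O_\pm$ at all, and the breathing is timed by the size of the gap. Second, no saddle-index condition is needed. The ratios of contraction to expansion at $O_\pm$ tend to $(r+1)/(r-1)$ and $1/(r-1)$, and both exceed one for $r<2$. Third, birefringence and the Kerr effect, at the sizes allowed here, drop out of Eq. (4).

The parameters of Ref. [5] at $I_p=55$ give $\mu\approx0.015$, $r\approx1.69$ and $1/\Gamma\approx2300$ RTs. Equation (4) then reads $T\approx[1.35\ln(\Delta/p)+1.1]\times10^4$ RTs, which has the observed time scale. This is only an order-of-magnitude comparison. The anisotropies simulated there, $\xi=0.05$–$0.22$, lie outside the range treated here, and we have not quantified how small $\mu$ must be. We also do not decide whether $p_*>0$, and we claim no stability against partial depolarization.

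In conclusion, we have proved that the weakly damped vector laser model has an exact heteroclinic cycle and persistent polarization switching. A single resonance links the phase slip, the power burst and the dwell time. Equations (4) and (6) give two testable predictions for weak pump anisotropy: halving it halves the burst and lengthens each dwell by $4\ln2/[\Gamma(r-1)]$ RTs.

## Supplementary Material

### *Modes of the undamped laser*

Equations (2) have the mirror symmetry $(w,s,h,c)\to(\bar w,-s,\bar h,-c)$. For $p=0$ they also commute with rotations of $(w,h)$. For $\mu=p=0$, the spheres $\Sigma_\pm=\{x=g=0,\ h=\pm iw\}$ are invariant. We work near $\Sigma_+$ and obtain the statements for $\Sigma_-$ by the mirror.

Put $\sigma=|w|^2$, $\omega=\sqrt{1+s^2}$, $u=h-iw$ and $l=\operatorname{Im}(\bar wu)$. At $\mu=p=0$, to first order in $(x,g,u)$,

$$
x'=g+m,\qquad g'=-2x,\qquad m'=2l-\sigma x,\qquad l'=-\omega^2m .
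$$

Define

$$
A=u+w(g/2-ix),\qquad B=\frac{\omega^2x+2l-i\omega(g-m)}{2+\sigma},\qquad \zeta=|A|+|B|.\tag{SE 1}
$$

When $A=0$ we have $B=x-i\omega g/2$. Hence $(A,B)$ are transverse coordinates on all of $\Sigma_+$, including the poles. Substitution at $\mu=0$ gives

$$
\begin{aligned}
A'&=-iA+(u-mw)(g/2-ix)+2(1+x-e^x)w\qquad(p=0),\\
B'&=i\omega B+(p+bs)\frac{i\omega\operatorname{Re}w-2\operatorname{Im}w}{2+\sigma}+O((\zeta+p)^2).
\end{aligned}\tag{SE 2}
$$

At $s=0$ and $A=0$ we have $x=\operatorname{Re}B$, $g=-2\operatorname{Im}B$ and $u-mw=iwx$. The quadratic part of $A'$ is therefore $iwxg/2=w(\bar B^2-B^2)/4$. Also at $s=0$, the term of $B'$ proportional to $pw$ is $ipw/2$.

### *Normal form*

Write $\varrho=p^2+\mu^{2N}$.

**Lemma 1.** *There are $w_0>0$ and a smooth change of variables near $\Sigma_+$, depending smoothly on $(\mu,p)$ and commuting with rotations when $p=0$. It changes $(w,s)$ by $O(\mu+p+\zeta)$ and $(A,B)$ by $O(\mu+p+\zeta^2)$. In the new variables, denoted by the same letters, the following hold for $\zeta=O(\mu^{\alpha/2})$.*

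*In the caps $|w|\le w_0$,*

$$
\begin{gathered}
w'=\lambda_ww+O(\varrho),\qquad A'=\lambda_AA+O(\varrho),\qquad B'=\lambda_BB+O(\varrho),\\
\operatorname{Re}(\lambda_w,\lambda_A,\lambda_B)=\mu\,(-sv,\ a,\ a_B)+O(\mu^2+\mu\zeta^2).
\end{gathered}\tag{SE 3}
$$

*In the belt $|w|\ge w_0/2$, with $\theta=\arg w$, $Y=Ae^{i\theta}$ and $Z=Be^{-i\theta}$,*

$$
\begin{aligned}
s'&=\mu\sigma v+O(\mu^2+\zeta^2+\varrho),\\
Z'&=i(\omega-1)Z+p\kappa_0+\kappa_1\bar Y\bar Z+O(\mu|Z|+\mu p+p|Y|+\zeta^3+\varrho),\\
Y'&=\kappa_2\bar Z^2+\mu\lambda Y+O(\mu^2|Y|+\mu|Z|^2+p|Z|+\zeta^3+\varrho).
\end{aligned}\tag{SE 4}
$$

*The coefficients $v,a,a_B,\lambda,\kappa_j$ are smooth functions of $s$. They satisfy $\operatorname{Re}\lambda=a$, $\kappa_0(0)=i/2$ and $\kappa_2(0)=1/4$.*

*Proof.* Pass to the frame rotating with unit frequency, and treat $P=pe^{-it}$ as an extra variable. The system is then autonomous and commutes with simultaneous rotation of $(w,h,P)$. At $\mu=0$, the sphere $A=B=P=0$ consists of equilibria. The normal frequencies of $(A,B,P)$ are $(-2,\omega,-1)$, with $1\le\omega\le\sqrt2$.

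Expand the vector field in monomials in $\mu$, $A$, $B$, $P$ and their conjugates, with coefficients on the sphere. The divisor of a monomial is its frequency minus that of the variable whose equation contains it. The variables $(w,s)$ have frequency zero.

Fix a degree $n$. In order of increasing degree below $n$, remove each monomial whose divisor never vanishes. This is done by the usual near-identity change, whose coefficient is that of the monomial divided by $i$ times the divisor [12]. Differentiating a coefficient along the sphere raises the degree, so these homological equations are pointwise.

Each divisor has the form $j+j'\omega$ with integers $j,j'$. Since $\sqrt2$ is irrational, a divisor that is not identically zero is nonzero near the poles. We remove the remaining monomials of this kind in small caps, using a cutoff in $s$.

In degree one, we treat the equations for $A,B$ first. The only off-diagonal term that survives is $\bar P$ in the $B$ equation, outside the caps. It makes the later homological equations triangular, so we solve them in order of decreasing degree in $(B,\bar B)$. All steps respect rotations, so the change is time independent in the original frame. For large $n$ the remainder is $O(\mu^{2N})$.

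In the caps, only identically zero divisors survive. Such a monomial has even degree in $(P,\bar P)$. If this degree is positive, the monomial is $O(p^2)$. The others give the form (SE 3), with rates depending on $s,|A|^2,|B|^2,\mu$.

At $\mu=p=0$, the system is reversible under $(g,w,h,t)\to(-g,\bar w,-\bar h,-t)$. This sends $(A,B)$ to $(-\bar A,\bar B)$, and the normalization respects it. The real parts of the rates therefore vanish at $\mu=0$, which gives the stated error.

In the belt, the surviving monomials of degrees one and two in $(A,B,P)$ are, with coefficients depending on $\mu$:

| Equation | Linear | Quadratic |
|---|---|---|
| $(w,s)$ | none | $A\bar A,\ B\bar B,\ P\bar P,\ BP,\ \bar B\bar P$ |
| $A$ | $A$ | $\bar B^2,\ \bar BP,\ P^2$ |
| $B$ | $B,\ \bar P$ | $\bar A\bar B,\ \bar AP$ |

Terms depending only on $\mu$ survive only in the equations for $(w,s)$. This gives (SE 4). At the equator, the leading coefficients of $\bar P$ and $\bar B^2$ are unchanged by the transformations, so they can be read from (SE 2). ∎

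### *Drift and growth rates*

**Lemma 2.** *We have $v=(r+s)/(1+s^2)$. At $s=\pm1$,*

$$
(-sv,\ a,\ a_B)=-\tfrac12\,(1\pm r,\ 1\mp r,\ 1).\tag{SE 5}
$$

*For $0\le s\le1$,*

$$
2a+\frac{2s\sigma v}{3-s^2}=\frac{2rs}{3-s^2}-1.\tag{SE 6}
$$

*Proof.* Set $p=0$. At the poles, the linearization of (2) has the characteristic equations $z^2+\mu z+2=0$ and $(z-i\mu(c-ks))(z+\mu)+1+i\Delta s=0$. Expanding their roots in $\mu$ gives (SE 5).

For $s\ne0$, put $L=\operatorname{Im}(\bar wh)/s$ and $\mathcal H=g^2/4+|h|^2/2+e^x-x-\ln|s|$. Equations (2) give exactly

$$
\begin{aligned}
L'&=-\Delta|h|^2-\mu\Lambda L-\Delta L^2-\mu(c-ke^xs)m/s,\\
\mathcal H'&=-\Delta L-\mu[\Lambda(g^2/2+|h|^2)+\eta ge^xm].
\end{aligned}
$$

Both are first integrals at $\mu=0$. On $\Sigma_+$ we have $L=\sigma/s$ and $L'=-\sigma(\Delta+\mu s)/s^2$. Dividing by $dL/ds=-(1+s^2)/s^2$ gives $v$.

Now take $0<s<1$ and $\mu=0$. Write $h=(h_r+ih_t)e^{i\theta}$, $s=1/\cosh R$ and $X=x+\ln s$. Then $g=X'$, $h_r=R'$ and $h_t=L/\sinh R$. At fixed $L$, the motion is Hamiltonian, with

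$$
\mathcal H=\frac{X'^2}{4}+\frac{R'^2}{2}+\frac{L^2}{2\sinh^2R}+e^X\cosh R-X .
$$

Its equilibrium lies on $\Sigma_+$ and has frequencies $2$ and $\omega$. From here to the end of the proof, $s$ and $\sigma$ denote their values at this equilibrium. Its energy $\mathcal H_0(L)$ satisfies $d\mathcal H_0/dL=s$. Put $E=\mathcal H-\mathcal H_0(L)$.

Since $\omega/2$ is not an integer, Lyapunov's center theorem [14] gives a family of periodic orbits tangent to the $A$ mode. In terms of their action $I$, the energy is $\mathcal H_0(L)+2I+O(I^2)$. The derivative of the energy with respect to $L$ at fixed action equals the time average $\langle\partial\mathcal H/\partial L\rangle$. Hence $\langle h_t^2\rangle=\sigma+O(E^2)$.

The linear $A$ mode has $g=m=\sqrt\sigma\,h_r$ and $l=-\omega^2x/2$. Half its energy is kinetic on average. To leading order, therefore,

$$
\langle g^2\rangle/2+\langle h_r^2\rangle=E,\qquad \langle h_r^2\rangle=\frac{2E}{2+\sigma},\qquad |A|^2=(2+\sigma)E.
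$$

Along these orbits, $g'=2(1-e^x)$ and $(|h|^2)'=-2e^xm$, and $\cosh R$ has derivative $m\cosh R$. Thus

$$
\langle e^x\rangle=1,\qquad \langle e^xm\rangle=\langle m\cosh R\rangle=\langle(e^x-1)g^2\rangle=0,\qquad \langle(e^x-1)|h|^2\rangle=-\langle ge^xm\rangle .
$$

All terms containing $\eta,c,k$ cancel from the averaged perturbation, leaving

$$
\langle E'\rangle=-\frac{\mu}{2}\langle g^2\rangle-(\mu-\Delta s)(\langle|h|^2\rangle-\sigma)
=\mu\Big(\frac{2rs}{3-s^2}-1\Big)E+O(\mu E^{3/2}).
$$

At first order in $\mu$, a change of variables adds only a total derivative to $E'$, which averages to zero. In the normal form, $E=|A|^2/(3-s^2)$ to leading order on this family. Its relative growth rate is $\mu$ times the left side of (SE 6). This proves (SE 6) for $0<s<1$, and the endpoints follow by continuity. ∎

### *Persistent switching: proof of (i)*

We call the southern cap of $\Sigma_+$ the departure cap and the northern one the arrival cap. Shrink $w_0$ so that the rates in each cap are close to (SE 5).

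*The saddles.* The linearization at each pole is uniformly invertible. The implicit function theorem gives $O_\pm$, and (SE 3) places them within $O(\varrho)$ of the origin in the normal coordinates.

In a box of radius $\mu^{1+\alpha}$ around either origin, the field differs from a diagonal linear field by a map with Lipschitz constant $o(\mu)$. The real parts of the diagonal entries have size comparable to $\mu$. The stable manifold theorem therefore applies throughout the box. The local invariant manifolds are graphs over the corresponding coordinate planes and depend continuously on $p$. Any trajectory that remains in the box converges to the saddle. By (SE 3), both graphs have height $O(\varrho/\mu)$.

*The belt.* In the original variables, the undamped integrals have the regular forms

$$
\ell=\frac1L,\qquad H=\frac{g^2}{4}+e^x-x+\frac{h_r^2+h_t^2}{2}+\frac12\ln(\ell^2+h_t^{-2}).
$$

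At fixed $\ell$, the function $H$ is strictly convex in $(x,g,h_r,\ln h_t)$, with a nondegenerate minimum on $\Sigma_+$. Hence $E=H-\min H$ is comparable to $\zeta^2$.

Express $E$ and $\ell$ in the normal coordinates for $\mu=p=0$, and evaluate these same functions on the perturbed trajectory. The perturbation of the normal-form field is $O(\mu)$ along the sphere and $O(\mu\zeta+p+\varrho)$ across it. Consequently,

$$
(\sqrt E)'=O(\mu\sqrt E+p+\varrho),\qquad \ell'=\mu\frac{r+s}{\sigma}+O(\mu^2+\mu\zeta+p),\qquad \ell=\frac s\sigma+O(\zeta).
$$

Suppose that $\zeta_{\rm in}\le\mu^\alpha$ at entry. By Gronwall's inequality, the trajectory crosses the belt in time $O(1/\mu)$, follows Eq. (3) up to $o(1)$, and obeys

$$
\zeta=O(\zeta_{\rm in}+(p+\varrho)/\mu).\tag{SE 7}
$$

At a zero of $S_3$, Eqs. (2) give $s'=\Delta(1+o(1))>0$. Thus the crossing contains exactly one reversal.

*The caps.* The trajectory enters the arrival cap with $\zeta=O(\mu^\alpha)$. There $w$ decays faster than $A$ grows. As long as $|w|\gg\varrho/\mu$,

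$$
A=O(\mu^\alpha|w|^{-\vartheta}),\qquad B=O(\mu^\alpha|w|^{\vartheta'}+\varrho/\mu),
$$

with fixed $0<\vartheta<1$ and $\vartheta'>0$. Stop when $|w|=\delta:=\mu^{\alpha/(1+\vartheta)}$. Then $A=O(\delta)$ and $B=o(\mu^\alpha)$.

Now change to the coordinates $(\check w,\check A,\check B)$ of $\Sigma_-$, for which this pole lies in the departure cap. At $\mu=p=0$, the linear parts of the $\Sigma_+$ coordinates at the pole are $(w-ih)/2$, $h-iw$ and $x-ig/\sqrt2$. Those of the $\Sigma_-$ coordinates are their mirror images. Both charts place $O_+$ within $O(\varrho)$ of the origin. Hence

$$
(|\check w|,|\check A|,|\check B|)=(|A|/2,\ 2|w|,\ |B|)+O(\delta^2+\mu\delta+\varrho).\tag{SE 8}
$$

The error is $o(\mu^\alpha)$. In the departure cap, $\check B$ decays, and $\check A$ decays faster than $\check w$ grows. If the trajectory reaches $|\check w|=w_0$, then $\check A=O(\delta^2+\varrho/\mu)$ and $\check B=o(\mu^\alpha)$. It therefore enters the next belt with $\zeta<\mu^\alpha$, and the argument repeats.

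The same departure estimate applies to initial data within $\mu^\alpha$ of $O_\pm$. Also, (SE 3) extends the approximation (3) to bounded intervals of $\tau$ inside the caps.

If a trajectory never leaves a departure cap, (SE 3) forces all three of its coordinates to be eventually $O(\varrho/\mu)$. It then stays in the box and belongs to a stable manifold. These manifolds are four-dimensional and have measure zero. This proves (i). ∎

### *Passage through the resonance*

Assume $\mu^N\le p\le\mu^{4/3+\alpha}$, so that $\varrho\le2p^2$. Put $A_*=p^2/\mu^2$ and $B_*=p\mu^{-2/3}$. Then $A_*=o(B_*)$ and $B_*=o(\mu^{2/3})$.

Call an entry into the belt at $|w|=w_0$ *admissible* if

$$
|A|<\frac{A_*}{\ln(1/\mu)},\qquad |B|<\frac{B_*}{\ln(1/\mu)}.
$$

Let $t_*$ be the time at which the solution of (3) with the same entry point crosses $s=0$, and put $y=(t-t_*)/t_0$.

**Lemma 3.** *After an admissible entry, $A=O(A_*)$ and $B=O(B_*)$ throughout the belt. For bounded $y$, $Z=(ipt_0/2)(\Phi(y)+o(1))$. At the exit $|w|=w_0$,*

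$$
Y=\frac{i\mathcal Ip^2}{8\Delta^2}\exp\Big(\int_0^s\frac{\lambda\,ds}{\sigma v}\Big)(1+o(1)).\tag{SE 9}
$$

*Proof.* Put $Z=(ipt_0/2)\hat Z$ and $Y=-p^2\hat Y/(8\Delta^2)$. Suppose that $|\hat Y|,|\hat Z|\le K$ up to some time. The constants in the $O$ terms below do not depend on $K$, which is fixed before $\mu\to0$.

Since $\zeta^2=o(\mu^{4/3})$, the variable $s$ increases and follows (3) with error $o(\mu^{1/3})$. The belt corresponds to $|y|=O(\mu^{-1/3})$. The function $d=t_0(\omega-1)$ tends to $y^2$ on bounded intervals. For $|y|\ge1$ it is comparable to $y^2$, and its $y$-derivative is $O(|y|)$.

With a dot denoting $d/dy$, (SE 4) becomes

$$
\begin{aligned}
\dot{\hat Z}&=id\hat Z+F+\kappa\,\overline{\hat Y\hat Z}+O(\mu^{1/3}|\hat Z|)+o(\mu^{1/3}),\\
\dot{\hat Y}&=Q\,\overline{\hat Z}{}^{\,2}+\mu t_0\lambda\hat Y+o(\mu^{1/3}).
\end{aligned}\tag{SE 10}
$$

Here $F=-2i\kappa_0$ and $Q=4\kappa_2$ equal one at $s=0$, and their $y$-derivatives are $O(\mu^{1/3})$. The coefficient $\kappa$ is $O(p^2\mu^{-8/3})=o(1)$, and $\dot\kappa=o(\mu^{1/3})$.

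For $|y|\ge1$, define

$$
\tilde Z=\hat Z+\frac{F}{id}+\frac{\kappa\,\overline{\hat Y\hat Z}}{2id},\qquad
\tilde Y=\hat Y+\frac{Q\,\overline{\hat Z}{}^{\,2}}{2id}.
$$

Differentiating, and using $\mu^{1/3}=O(1/|y|)$, gives

$$
\dot{\tilde Z}=id\tilde Z+O(\mu^{1/3}|\tilde Z|+|y|^{-3})+o(y^{-2}+\mu^{1/3}).
$$

Admissibility and Gronwall's inequality imply $\hat Z=O(y^{-2})+o(1)$ for $y\le-1$. Use (SE 10) on $[-1,1]$ and the corrected equation for $y\ge1$. This bounds $\hat Z$ throughout the belt, independently of $K$.

With that bound,

$$
\dot{\tilde Y}=\mu t_0\lambda\tilde Y+O(y^{-2})+o(\mu^{1/3}).\tag{SE 11}
$$

Thus $\hat Y=O(1/|y|)+o(1)$ for $y\le-1$, and $\hat Y$ is also bounded throughout, independently of $K$. Taking $K$ larger than these bounds closes the argument.

By Arzelà–Ascoli, $\hat Z$ converges on bounded intervals to the unique solution of $\dot\Phi=iy^2\Phi+1$ that vanishes at $-\infty$. This is the function in Eq. (6). Equation (SE 11) shows that the forcing in $|y|>y_1$ contributes $O(1/y_1)+o(1)$ to $\hat Y$. Let $\mu\to0$ and then $y_1\to\infty$. We obtain (SE 9), provided that

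$$
\int_{-\infty}^\infty\Phi^2dy=i\mathcal I .
$$

To verify this, note that $\Phi$ is entire. Integration by parts gives $\Phi=O(y^{-2})$ for $\pi\le\arg y\le7\pi/6$, and $\Phi=O(|y|^{-2}+|e^{iy^3/3}|)$ for $0\le\arg y\le\pi/6$. We may therefore rotate the contour to $y=e^{i\pi/6}z$ with $z$ real. On this line $\Phi=e^{i\pi/6}U(z)$, where

$$
U(z)=\int_0^\infty e^{-z^2u+zu^2-u^3/3}\,du>0 .
$$

The required integral is thus $i\int U^2dz$. Write $U^2$ as a double integral, perform the Gaussian integral over $z$, and set $u_{1,2}=R(1\pm y)/2$. This gives

$$
\int U^2dz=\frac{\sqrt\pi}{2}\int_{-1}^1\!\int_0^\infty R^{1/2}e^{-R^3(1+6y^2-3y^4)/48}\,dR\,dy=\mathcal I.\qquad∎
$$

### *Dwell time: proof of (ii)*

Measure $\tau$ from $t_*$, and follow the trajectory into the arrival cap. By (SE 3), (SE 5) and Lemma 3,

$$
|w|\asymp e^{-(r+1)\tau/2},\qquad |A|\asymp A_*e^{(r-1)\tau/2},\qquad B=O(B_*e^{-\tau/2}+\mu A_*).
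$$

The rates differ from their polar values by $O(|w|^2)$, which is integrable in $\tau$. The other errors in the rates integrate to $o(1)$, because the passage takes $\tau=O(\ln(1/\mu))$. The forcing contributes a relative error $O(\mu)$ to $w$ and $A$.

Change charts at the time $\tau_1$ when $|w|=\delta:=A_*^{(r+1)/(2r)}$. At that time $|A|\asymp\delta$ and $B=O(\mu^{1/3}\delta)$. The error in (SE 8) is also $O(\mu^{1/3}\delta)$. Hence $|\check w|\asymp\delta$, and the trajectory must leave the departure cap. At its exit,

$$
\check A=O\big(A_*^{(r+1)/(r-1)}+\mu A_*\big),\qquad \check B=O\big(B_*A_*^{1/(r-1)}+\mu A_*\big).
$$

The next entry is therefore admissible, and by induction so are all later ones.

The points of a departure cap whose first exit is admissible form an open set. A nonconstant trajectory in an unstable manifold exits with $\zeta=O(\varrho/\mu)=O(\mu A_*)$, by (SE 3). This open set therefore contains the punctured local unstable manifolds.

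It remains to compute the time. Put $A_0=\mathcal Ip^2/(8\Delta^2)$. By (SE 6) and (SE 9),

$$
\frac{|A|^2}{3-s^2}=\frac{A_0^2}{3}\exp\Big[\int_0^\tau\Big(\frac{2rs}{3-s^2}-1\Big)d\tau\Big](1+o(1)).
$$

Equation (3) gives $r\int_0^\infty[1-2s/(3-s^2)]\,d\tau=G(r)$. At the change of charts, (SE 8) then yields

$$
\frac{|\check w|^2}{2}=\frac{A_0^2}{12}\,e^{(r-1)\tau_1-G(r)}(1+o(1)).
$$

The northward solution of (3) through $s=0$ is

$$
\tau=\frac{\ln(1+s)}{r-1}-\frac{\ln(1-s)}{r+1}-\frac{r^2+1}{r^2-1}\ln\Big(1+\frac sr\Big).
$$

In the mirrored chart we start from $1+s=\tfrac12|\check w|^2(1+o(1))$. The time to the equator is therefore

$$
\tau_2=-\frac{\ln(|\check w|^2/2)}{r-1}+\frac{\ln2}{r+1}+\frac{r^2+1}{r^2-1}\ln\Big(1-\frac1r\Big)+o(1).
$$

The original and normalized $s$ differ by $O(\mu+B_*)$, so each true reversal occurs within $o(t_0)$ of its $t_*$. Hence $\Gamma T=\tau_1+\tau_2+o(1)$. The dependence on $\tau_1$ cancels, and Eqs. (4) and (5) follow.

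Finally, inverting the change of variables gives

$$
x=x_0(s,\mu)+\operatorname{Re}B+O(|A|+p+\mu\zeta+\zeta^2).
$$

The background $x_0$ does not depend on $\theta$, and the error is $o(B_*)$ in the belt. Lemma 3 now gives Eq. (6). ∎

### *Heteroclinic cycle: proof of (iii)*

Let $0\le p\le p_1:=\mu^N$. In the local unstable manifold of $O_-$, take the circle $w=\mu^2e^{i\varphi}$. Its trajectories enter the belt with $\zeta=O(\varrho/\mu)$. By (SE 7), they leave it with $\zeta=O(\mu^4)$.

They then cross $|w|=\mu^2$ transversally in the arrival cap, with $A=O(\mu^{4-2\vartheta})$ and $B=O(\mu^4)$. These points lie in the box around $O_+$. There the stable manifold is a graph $A=\psi_p(w,B)$, with $\psi_p=O(\varrho/\mu)$.

At this crossing, define

$$
D_p(\varphi)=A-\psi_p(w,B)\in\mathbb C .
$$

This function is continuous in $(p,\varphi)$. Each of its zeros is a heteroclinic orbit from $O_-$ to $O_+$.

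At $p=0$, rotational symmetry gives $D_0(\varphi)=e^{i\varphi}D_0(0)$. Either $D_0$ vanishes, in which case we take $p_*=0$, or its winding number is $+1$.

At $p=p_1$, Lemma 3 applies. Since $w$ does not vanish between the initial circle and the exit of the belt, $e^{i\theta}$ has winding number $+1$ there. By (SE 9), $Y$ is close to a nonzero constant independent of $\varphi$. Thus $A=Ye^{-i\theta}$ has winding number $-1$. Through the arrival cap, $|A|$ stays above a constant times $A_*$, whereas $\psi_{p_1}=O(\mu A_*)$. Hence $D_{p_1}$ has no zero and has winding number $-1$.

The winding number cannot change along a homotopy without zeros. Therefore $D_{p_*}$ has a zero for some $p_*\in[0,p_1)$. When $c=0$, the mirror is a symmetry of Eqs. (2) and exchanges $O_+$ with $O_-$. It maps this orbit to the return connection, which completes the cycle. ∎
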